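\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\reg}{reg}

\title{A short proof of the Bessel--Plancherel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

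\begin{document}

\begin{abstract}
Let $G$ be a simple Lie group of tube type, let $P=MAN$ be a Siegel parabolic
subgroup, and let $\chi$ be a generic character of $N$ with stabilizer $M_\chi$.
The Bessel--Plancherel theorem of Gomez decomposes $L^2(N\backslash G;\chi)$ over
the product of the Plancherel measures of $M_\chi$ and $G$. When $M_\chi$ is
compact, it also identifies the multiplicities with finite dimensional spaces of
Bessel models.

We give a short proof that uses no description of the tempered dual. The
decomposition comes from a volume estimate. The identification comes from a
vanishing property of Bessel functionals that holds in every unitary
representation of $G$.
\end{abstract}

\maketitle

\section*{Introduction}

The Fourier coefficients of a classical modular form can be read as values of
Whittaker functionals on a representation of $SL(2,\mathbb R)$. For a Siegel
modular form, the expansion runs over the characters of the additive group of
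symmetric matrices, and the corresponding functionals are called Bessel models.
The Bessel--Plancherel theorem of Gomez \cite{G} describes the role of these
models in $L^2$ harmonic analysis. Its statement requires some notation.

Let $G$ be a connected simple Lie group with finite center whose symmetric space
is Hermitian of tube type, and let $P=MAN$ be a Siegel parabolic subgroup, so that
$N$ is abelian. A unitary character $\chi$ of $N$ is \emph{generic} if its
$P$-orbit $\cO_\chi\subset\hat N$ is open. Its stabilizer in $M$ is denoted
$M_\chi$. The group $M_\chi\times G$ acts unitarily on
\[
L^2(N\backslash G;\chi)=\Big\{f:G\to\mathbb C \ \Big|\ f(ng)=\chi(n)f(g),\
\int_{N\backslash G}|f|^2<\infty\Big\}
\]
by $((m,g)f)(x)=f(m^{-1}xg)$. Let $\mu$ and $\nu$ be the Plancherel measures of
$G$ and $M_\chi$. For a unitary representation $(\pi,H)$ of $G$, with smooth
vectors $H^\infty$, and a finite dimensional representation $(\tau,V_\tau)$ of
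$M_\chi$, put
\[
Wh_{\chi,\tau}(\pi)=\left\{\lambda:H^\infty\to V_\tau \ \left|\
\begin{array}{l}\lambda\text{ is continuous and linear, and}\\
\lambda(\pi(mn)v)=\chi(n)\tau(m)\lambda(v)\text{ for }m\in M_\chi,\ n\in N
\end{array}\right.\right\}.
\]
The main result of \cite{G}, stated in its Introduction and proved in its
Chapter 2, is the following.

\begin{theorem}[Bessel--Plancherel theorem]\label{thm:main}
Let $\chi$ be a generic character of $N$.
\begin{enumerate}
\item[(i)] There is a measurable field of Hilbert spaces $W_{\chi,\tau}(\pi)$ such
that, as a representation of $M_\chi\times G$,
\[
L^2(N\backslash G;\chi)\cong\int_{\hat G}\int_{\hat M_\chi}
W_{\chi,\tau}(\pi)\otimes\tau^*\otimes\pi\,d\nu(\tau)\,d\mu(\pi).
\]
\item[(ii)] If $M_\chi$ is compact, then $W_{\chi,\tau}(\pi)\cong
Wh_{\chi,\tau}(\pi)$, and this space is finite dimensional.
\end{enumerate}
\end{theorem}

The field in (i) is determined only almost everywhere, so (ii) is an assertion
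about all $\tau$ and $\mu$-almost all $\pi$. The same spaces govern restriction to
$P$. Let $\Omega$ be a set of representatives for the open orbits in $\hat N$.

\begin{theorem}\label{thm:restriction}
For $\mu$-almost all $\pi\in\hat G$,
\[
\pi^*|_P\cong\bigoplus_{\chi\in\Omega}\int_{\hat M_\chi}
W_{\chi,\tau}(\pi)\otimes\Ind_{M_\chi N}^P(\tau^*\otimes\bar\chi)\,d\nu(\tau).
\]
\end{theorem}

Gomez proves (i) and Theorem \ref{thm:restriction} by treating the discrete series
first, and then the representations induced from discrete series that occur in
Harish-Chandra's Plancherel formula. For (ii) he uses asymptotic expansions of
matrix coefficients, together with the holomorphic continuation of Jacquet
integrals obtained with Wallach \cite{GW}. For classical groups, Gan and Gomez
\cite[Theorem 5]{GG} obtain the integral over $\hat G$ by adapting an argument of
Sakellaridis and Venkatesh \cite[\S6.3]{SV}. Their statement does not address the
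measure on $\hat M_\chi$, and for (ii) they refer to work of Gomez and Wallach.
The contribution of the holomorphic discrete series has been made explicit by
Frahm, \'Olafsson and {\O}rsted \cite{FOO}.

Our proof treats all representations at once. Its representation theoretic inputs
are the abstract Plancherel theorem, Mackey's imprimitivity theorem and the
admissibility of irreducible unitary representations. It has two independent
parts.

In Section \ref{sec:square} we show, by a volume estimate, that $L^2(G)$ embeds in
a multiple of the regular representation of $P\times G$. In Section
\ref{sec:general} we take the Fourier transform along $N$, as in \cite{G,GG}, and
obtain both Plancherel measures in (i) together. Volume estimates of this kind are
due to Benoist and Kobayashi \cite{BK}. Maeda and Oshima \cite{MO} have used them
to embed $L^2$ of a reductive homogeneous space in the regular representation.

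For (ii), recall that Mackey theory attaches to $\pi|_P$ a unitary representation
$\pi_\chi$ of $M_\chi$, its fiber at $\chi$. In Section \ref{sec:vanishing} we show
that a Bessel functional kills every smooth vector whose value in this fiber is
zero. In Section \ref{sec:compact} we deduce the following statement, which
contains (ii) and does not require $\pi$ to be tempered.

\begin{theorem}\label{thm:unitary}
Assume that $M_\chi$ is compact. For every $\pi\in\hat G$ and every
$\tau\in\hat M_\chi$ there is a natural isomorphism of finite dimensional spaces
\[
\Hom_{M_\chi}(\pi_\chi,\tau)\cong Wh_{\chi,\tau}(\pi).
\]
\end{theorem}

For $Spin(n,1)$, a comparison of this kind was made by Liu, Oshima and Yu
\cite{LOY}, using results of du Cloux and the translation principle. Related
questions for abelian unipotent radicals are discussed by Wu and Zhang \cite{WZ}.
The other results of \cite{G}, such as the continuation of Jacquet integrals and
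the formulas for wave packets, are neither used nor reproved here.

\section{Representations of Siegel parabolic subgroups}\label{sec:parabolic}

Put $L=MA$, $d=\dim N$ and $\delta(p)=|\det\Ad(p)|_{\n}|$ for $p\in P$. Let
$\g=\fk\oplus\fs$ be a Cartan decomposition whose involution $\theta$ preserves
$\fl$, and let $K$ be the corresponding maximal compact subgroup. Let
$\fa_\circ\subset\fl$ be maximal abelian in $\fs$, and choose positive roots that
include the roots of $\n$. Write $A_\circ^+$ for the positive chamber and
$2\rho_\circ$ for the sum of the positive roots, with multiplicities. We identify
$\hat N$ with $\n^*$ by $\xi(\exp X)=e^{i\langle\xi,X\rangle}$, and we set
$\xi^l(n)=\xi(lnl^{-1})$ for $l\in L$. All Hilbert spaces are separable.

The space $\n$ is a simple Euclidean Jordan algebra, and the generic characters
correspond to its invertible elements. We use three classical facts from this
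description (see \cite{FK}).
\begin{enumerate}
\item[(a)] The set $\Omega$ is finite, and almost every character of $N$ is
generic.
\item[(b)] The stabilizer in $L$ of a generic $\chi$ is $M_\chi$. It is a real
reductive group, hence unimodular and of type I.
\item[(c)] $\dim\n=\dim\fl-\dim(\fl\cap\fk)$, since $L/(L\cap K)$ is an open cone
in $\n$.
\end{enumerate}

Let $\chi$ be generic, and let $Q$ be either $G$ or the trivial group. For a
unitary representation $(\sigma,E)$ of $M_\chi\times Q$, set
\[
I_\chi(\sigma)=\Ind_{M_\chi N\times Q}^{P\times Q}(\sigma\otimes\chi).
\]
We realize it on the functions $F:L\to E$ with $F(ml)=\sigma(m)F(l)$ that are
square integrable for the invariant measure $d\dot l$ on $M_\chi\backslash L$. Here
$L$ acts by right translation, $Q$ acts on the values, and
\begin{equation}\label{eq:Naction}
(nF)(l)=\chi^l(n)F(l),\qquad n\in N.
\end{equation}

\emph{Mackey's theorem} \cite[Chapter 6]{F} says the following. If $\Pi$ is a
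unitary representation of $P\times Q$, then the spectral subspace of $\Pi|_N$
belonging to $\cO_\chi$ is invariant, and it is equivalent to $I_\chi(\Pi_\chi)$ for
some unitary representation $\Pi_\chi$ of $M_\chi\times Q$. Moreover, the
intertwining operators $I_\chi(\sigma)\to I_\chi(\sigma')$ are exactly those induced
by intertwining operators $\sigma\to\sigma'$. In particular $\Pi_\chi$ is unique up
to equivalence, the passage $\Pi\mapsto\Pi_\chi$ preserves direct sums and
embeddings, and $(\Pi^*)_{\bar\chi}\cong(\Pi_\chi)^*$. For a unitary representation
$\pi$ of $G$ we write $\pi_\chi=(\pi|_P)_\chi$.

We also recall the \emph{abstract Plancherel theorem} \cite[\S\S8.6, 18.8]{D}. If
$S$ is a unimodular Lie group of type I with Plancherel measure $\mu_S$, then
$L^2(S)\cong\int\pi^*\otimes\pi\,d\mu_S(\pi)$ under $S\times S$. Every intertwining
operator between two representations of the form $\int W(\pi)\otimes\pi\,d\mu_S(\pi)$
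has the form $\int T_\pi\otimes1\,d\mu_S(\pi)$. The measure $\mu_S$ is invariant
under $\pi\mapsto\pi^*$, and the Plancherel measure of a product is the product of
the Plancherel measures.

\section{The square integrability of certain matrix coefficients}\label{sec:square}

Let $\reg_S$ be the right regular representation of a Lie group $S$. We call a
unitary representation of $S$ \emph{square integrable} if it embeds in a countable
multiple of $\reg_S$. Let $\cR$ be the representation of $P\times G$ on $L^2(G)$
given by $(\cR(p,g)f)(x)=f(p^{-1}xg)$.

\begin{proposition}\label{prop:square}
The representation $\cR$ of $P\times G$ is square integrable.
\end{proposition}

The proof needs two lemmas. The first is a standard criterion
\cite[Chapter V, Corollary 1.2.4]{HT} with a weight inserted. The weight is removed
by polar decomposition, as in Duflo and Moore \cite{DM}.

\begin{lemma}\label{lem:polar}
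Let $(\Pi,H)$ be a unitary representation of $S$, let $dx$ be a right Haar measure,
and let $\omega:S\to(0,\infty)$ be a continuous homomorphism. Suppose that
$D\subset H$ spans a dense subspace and that
\[
\int_S|\langle\Pi(x)u,v\rangle|^2\,\omega(x)\,dx<\infty\qquad
\text{for all }u,v\in D.
\]
Then $\Pi$ is square integrable.
\end{lemma}

\begin{proof}
For $v\in D$, define $(T_vu)(x)=\omega(x)^{1/2}\langle\Pi(x)u,v\rangle$ on the space
of all $u$ for which this function lies in $L^2(S)$. The operator $T_v$ is densely
defined. It is closed, because convergence of $u$ implies pointwise convergence of
$T_vu$. It satisfies
\[
\reg_S(y)^{-1}\,T_v\,\Pi(y)=\omega(y)^{-1/2}\,T_v,\qquad y\in S.
\]
A positive scalar does not change the partial isometry $U_v$ in the polar
decomposition of $T_v$. By the uniqueness of that decomposition, $U_v$ intertwines
$\Pi$ with $\reg_S$. Also $\ker U_v=\ker T_v\subset v^\perp$. Choose a sequence
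$v_1,v_2,\dots$ in $D$ with dense span. Then $u\mapsto(2^{-j}U_{v_j}u)_j$ is a
bounded injective intertwining operator, and its isometric part is the required
embedding.
\end{proof}

Give $\g$ the inner product $-\kappa(X,\theta Y)$, where $\kappa$ is the Killing
form. Let $B$ be a ball about $0$ on which $\|\ad X\|<1$, and put
\[
\cB=\exp B,\qquad\Phi(x)=\vol(\cB\cap x\cB x^{-1}),\quad x\in G.
\]
Since $\cB$ is stable under conjugation by $K$, the function $\Phi$ is
$K$-biinvariant.

\begin{lemma}\label{lem:volume}
Let $d_rp$ be a right Haar measure on $P$. For all sufficiently small $s>0$,
\[
\int_P\Phi(p)\,\delta(p)^{-s}\,d_rp<\infty.
\]
\end{lemma}

\begin{proof}
Let $a\in A_\circ^+$. If $X,Y\in B$ and $\exp X=a(\exp Y)a^{-1}$, then
$X=\Ad(a)Y$, as one sees by applying $\Ad$ and taking principal logarithms. So
$\cB\cap a\cB a^{-1}=\exp(B\cap\Ad(a)B)$. For each positive root $\alpha$, the
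$\g_{-\alpha}$-component of a vector in $\Ad(a)B$ has norm $O(a^{-\alpha})$. Hence
\begin{equation}\label{eq:volume}
\Phi(a)\le Ca^{-2\rho_\circ}.
\end{equation}

Let $e$ be a unit vector spanning the line $\bigwedge^d\n\subset\bigwedge^d\g$, and
put $\beta(x)=\|xe\|$. Then $\beta(kp)=\delta(p)$ for $k\in K$ and $p\in P$. Since
$dk\,d_rp$ is a Haar measure on $G=KP$, the integral in the lemma equals
$\int_G\Phi(x)\beta(x)^{-s}\,dx$. The element $a$ acts by a symmetric operator, so
for $k_1,k_2\in K$,
\[
\beta(k_1ak_2)\ge|\langle ak_2e,e\rangle|=\delta(a)\,|\langle k_2e,e\rangle|.
\]
The Jacobian of the decomposition $KA_\circ^+K$ is $O(a^{2\rho_\circ})$, and it
cancels against \eqref{eq:volume}. Therefore
\[
\int_G\Phi(x)\beta(x)^{-s}\,dx\le
C\int_{A_\circ^+}\delta(a)^{-s}\,da\int_K|\langle ke,e\rangle|^{-s}\,dk.
\]

The first factor is finite for every $s>0$. Indeed, $\log\delta$ is a sum of
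positive roots that includes the highest root. As $\g$ is simple, it is positive at
every nonzero point of the closed chamber.

The second factor is finite for small $s$, because $k\mapsto\langle ke,e\rangle$ is
a nonzero analytic function on the compact connected manifold $K$. By Weierstrass
preparation, such a function is locally a unit times a monic polynomial $q$ in one
coordinate. For $s<1/\deg q$, H\"older's inequality bounds
$\int_{-1}^1|q(t)|^{-s}dt$ independently of the coefficients of $q$.
\end{proof}

\begin{proof}[Proof (of proposition)]
Let $D$ be the set of $u\in C_c(G)$ with $(\supp u)(\supp u)^{-1}\subset\cB$. By a
partition of unity, $D$ spans $C_c(G)$. For $u\in D$, the function
$u^\sharp(z)=\int_G|u(y)u(zy)|\,dy$ vanishes outside $\cB$ and is at most
$\|u\|^2$. For $u,v\in D$, expanding the square gives
\begin{align*}
\int_G|\langle\cR(p,g)u,v\rangle|^2\,dg
&\le\int_G\int_G\int_G|u(p^{-1}yg)\,u(p^{-1}zyg)\,v(y)\,v(zy)|\,dg\,dy\,dz\\
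&=\int_Gu^\sharp(p^{-1}zp)\,v^\sharp(z)\,dz\ \le\ \|u\|^2\|v\|^2\,\Phi(p).
\end{align*}
By Lemma \ref{lem:volume}, we may apply Lemma \ref{lem:polar} to $S=P\times G$ with
$\omega(p,g)=\delta(p)^{-s}$.
\end{proof}

\section{The generalized Bessel--Plancherel theorem}\label{sec:general}

We now compute the fibers of the two representations compared in Proposition
\ref{prop:square}. Formula \eqref{eq:fourier} below appears in \cite[\S2.1]{G} and
\cite{GG}. We include its proof. Note that $\bar\chi$ runs over representatives of
the open orbits when $\chi$ does, and that $M_{\bar\chi}=M_\chi$.

\begin{lemma}\label{lem:fourier}
As a representation of $P\times G$,
\begin{equation}\label{eq:fourier}
\cR\cong\bigoplus_{\chi\in\Omega}I_{\bar\chi}\big(L^2(N\backslash G;\chi)\big).
\end{equation}
Moreover, for generic $\chi$, the fiber $(\reg_{P\times G})_\chi$ is a multiple of
$\reg_{M_\chi\times G}$.
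\end{lemma}

\begin{proof}
For $f\in C_c(G)$ and $\xi\in\hat N$, put $f_\xi(g)=\int_N\xi(n)^{-1}f(ng)\,dn$. By
(a) and the Plancherel theorem for $N$, the map $f\mapsto(f_\xi)_\xi$ extends to a
unitary operator from $L^2(G)$ onto
$\bigoplus_{\chi\in\Omega}\int_{\cO_\chi}L^2(N\backslash G;\xi)\,d\xi$. For
$\chi\in\Omega$ and $l\in L$, define
\[
F(l)=(\cR(l,1)f)_\chi,\qquad\text{so that}\qquad
F(l)(g)=\delta(l)\,f_{\chi^l}(l^{-1}g).
\]
The first expression shows that $f\mapsto F$ is equivariant for the action that
defines $I_{\bar\chi}(L^2(N\backslash G;\chi))$. The map
$\varphi\mapsto\delta(l)^{1/2}\varphi(l^{-1}\,\cdot)$ is unitary from
$L^2(N\backslash G;\chi^l)$ onto $L^2(N\backslash G;\chi)$. With a suitable
normalization, $d\xi=\delta(l)\,d\dot l$ under the substitution $\xi=\chi^l$. So the
second expression shows that $(f_\xi)_{\xi\in\cO_\chi}\mapsto F$ is unitary. This
proves \eqref{eq:fourier}.

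For the last assertion, induction in stages gives
$\reg_P\cong\int_{\hat N}\Ind_N^P\xi\,d\xi$, and for $\xi\in\cO_\chi$ we have
$\Ind_N^P\xi\cong\Ind_N^P\chi\cong I_\chi(\reg_{M_\chi})$. Thus $(\reg_P)_\chi$ is a
multiple of $\reg_{M_\chi}$. Now take the tensor product with $\reg_G$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main}(i) and Theorem \ref{thm:restriction})]
We may assume that $\chi\in\Omega$. Take the fiber at $\bar\chi$ of the embedding in
Proposition \ref{prop:square}. By Lemma \ref{lem:fourier}, we find that
$L^2(N\backslash G;\chi)$ embeds in a multiple of $\reg_{M_\chi\times G}$. By the
abstract Plancherel theorem for $M_\chi\times G$, the orthogonal projection onto its
image is a direct integral, over $\nu\times\mu$, of projections on the multiplicity
spaces. Their ranges are the spaces $W_{\chi,\tau}(\pi)$ of Theorem
\ref{thm:main}(i).

Insert this decomposition in \eqref{eq:fourier}, and compare with the Plancherel
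theorem for $G$. Since induction commutes with direct integrals,
\[
\int_{\hat G}\pi^*|_P\otimes\pi\,d\mu(\pi)\cong
\int_{\hat G}\Big(\bigoplus_{\chi\in\Omega}\int_{\hat M_\chi}
W_{\chi,\tau}(\pi)\otimes I_{\bar\chi}(\tau^*)\,d\nu(\tau)\Big)\otimes\pi\,d\mu(\pi).
\]
This equivalence commutes with $G$, so it has the form $\int T_\pi\otimes1\,d\mu$
with $T_\pi$ unitary. For almost every $\pi$, the operator $T_\pi$ intertwines the
actions of a countable dense subgroup of $P$, and hence those of $P$. This is
Theorem \ref{thm:restriction}.
\end{proof}

\section{The vanishing of Bessel functionals on certain vectors}
\label{sec:vanishing}

Let $(\pi,H)$ be any unitary representation of $G$, let $\chi$ be generic, and let
$E$ be the space of $\pi_\chi$. For $v\in H$, let $F_v\in I_\chi(\pi_\chi)$ be the
projection of $v$ to the spectral subspace of $\cO_\chi$. If $v\in H^\infty$, all the
left invariant derivatives of $F_v$ are locally square integrable on $L$. By the
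Sobolev lemma, $F_v:L\to E$ is then smooth, and
\[
\ev:H^\infty\to E,\qquad\ev(v)=F_v(1),
\]
is continuous. For $l\in L$, $m\in M_\chi$ and $n\in N$ we have
\[
F_v(l)=\ev(\pi(l)v),\qquad\ev(\pi(mn)v)=\chi(n)\pi_\chi(m)\ev(v).
\]
The functions $F_v$, $v\in H^\infty$, are dense in $I_\chi(\pi_\chi)$ and take their
values in $\ev(H^\infty)$. Hence $\ev$ has dense image.

\begin{proposition}\label{prop:vanishing}
Let $\lambda$ be a continuous linear functional on $H^\infty$ such that
$\lambda\circ\pi(n)=\chi(n)\lambda$ for all $n\in N$. If $v\in H^\infty$ and
$\ev(v)=0$, then $\lambda(v)=0$.
\end{proposition}

We will modify $v$ twice without changing $\lambda(v)$. First we make it vanish to
high order at $\chi$, and then we cut it off near $\chi$. The first step uses an
Euler operator of the kind found in the algebraic theory of Whittaker vectors
\cite{K,W}.

The norm $\|F_w(l)\|$ depends only on $\chi^l$. We say that $w\in H^\infty$
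\emph{vanishes to order $k$} if $\|F_w(l)\|=O(|\chi^l-\chi|^k)$ as $\chi^l\to\chi$.

\begin{lemma}\label{lem:euler}
Let $\lambda$ and $v$ be as in the proposition. For every $k\ge1$ there is a vector
$w\in H^\infty$ that vanishes to order $k$ and satisfies $\lambda(w)=\lambda(v)$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_d$ be a basis of $\n$. Since $\cO_\chi$ is open, there are
$Y_1,\dots,Y_d\in\fl$ such that the functionals $\langle\chi,[Y_j,\,\cdot\,]\rangle$
form the dual basis. For $y\in\mathbb R^d$, put $l_y=\exp(\sum y_jY_j)$. Then
\[
x_j(y):=\langle\chi^{l_y}-\chi,X_j\rangle=y_j+O(|y|^2).
\]
Thus $y\mapsto\chi^{l_y}$ is a chart of $\cO_\chi$ at $\chi$, and $w$ vanishes to
order $k$ if and only if $F_w(l_y)=O(|y|^k)$. In particular $w=v$ works for $k=1$.
Define
\[
\Gamma=\sum_{j=1}^d\big(-iX_j-\langle\chi,X_j\rangle\big)Y_j\in U(\g).
\]
The equivariance of $\lambda$ gives $\lambda(\Gamma w)=0$ for all $w\in H^\infty$.

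Suppose that $w$ vanishes to order $k$. Then the Taylor series of $F_w$ at $1\in L$
has no terms of degree less than $k$, so $F_{Y_jw}(l_y)=O(|y|^{k-1})$. By
\eqref{eq:Naction} and Euler's identity,
\begin{align*}
F_{\Gamma w}(l_y)=\sum_jx_j(y)F_{Y_jw}(l_y)
&=\sum_jy_jF_{Y_jw}(l_y)+O(|y|^{k+1})\\
&=\frac{d}{dt}\Big|_{t=1}F_w(l_{ty})+O(|y|^{k+1})
=kF_w(l_y)+O(|y|^{k+1}).
\end{align*}
So $w-k^{-1}\Gamma w$ vanishes to order $k+1$, and $\lambda$ takes the same value on
it as on $w$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof (of proposition)]
Let $U_r\subset U(\g)$ be the space of elements of degree at most $r$. By
continuity, there are $r\ge0$ and finitely many $Z_j\in U_r$ such that
$|\lambda(u)|\le\sum_j\|Z_ju\|$ for all $u\in H^\infty$. Take $w$ as in Lemma
\ref{lem:euler}, with $k=4r+1$.

Choose a Schwartz function $\phi$ on $\n$ whose Fourier transform
$\hat\phi(\eta)=\int\phi(X)e^{i\langle\eta,X\rangle}dX$ is supported in the unit
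ball and satisfies $\hat\phi(0)=1$. For $t\ge1$, put
\[
w_t=\int_{\n}\phi(X)\,\chi(\exp tX)^{-1}\,\pi(\exp tX)w\,dX.
\]
We have $(\ad X)^3=0$ for $X\in\n$. So, for each $q$ and each $Z\in U_q$,
\[
\|Z\pi(\exp X)w\|=\|(\Ad(\exp(-X))Z)w\|\le C(1+|X|)^{2q}.
\]
The integral therefore converges in $H^\infty$, and
\begin{equation}\label{eq:growth}
\lambda(w_t)=\lambda(w)=\lambda(v),\qquad\|Zw_t\|=O(t^{2q})\quad(Z\in U_q).
\end{equation}

In the spectral resolution of $\pi|_N$, the vector $w_t$ is obtained from $w$ by
multiplying by the function $\xi\mapsto\hat\phi(t(\xi-\chi))$. This function is
supported in the ball $|\xi-\chi|\le1/t$, which lies in $\cO_\chi$ for large $t$.
Since $w$ vanishes to order $k$,
\begin{equation}\label{eq:decay}
\|w_t\|^2=\int_{M_\chi\backslash L}|\hat\phi(t(\chi^l-\chi))|^2\,\|F_w(l)\|^2\,d\dot l
=O(t^{-2k}).
\end{equation}
Let $Z_j^*\in U_r$ be the formal adjoint of $Z_j$. As $\pi$ is unitary,
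\eqref{eq:growth} and \eqref{eq:decay} give
\[
\|Z_jw_t\|^2=\langle Z_j^*Z_jw_t,w_t\rangle\le\|Z_j^*Z_jw_t\|\,\|w_t\|
=O(t^{4r-k})=O(t^{-1}).
\]
Hence $\lambda(v)=\lambda(w_t)$ tends to $0$ as $t\to\infty$, and so $\lambda(v)=0$.
\end{proof}

\section{The case of compact stabilizer}\label{sec:compact}

Assume now that $M_\chi$ is compact, and let $(\pi,H)\in\hat G$ and
$\tau\in\hat M_\chi$. We use two basic facts about irreducible unitary
representations \cite[Chapters 1 and 3]{RRG}. The center of $U(\g)$ acts on
$H^\infty$ by scalars. For any maximal compact subgroup, the vectors that are finite
under it form an irreducible $U(\g)$-module, which is dense in $H^\infty$.

The next lemma is a case of known finiteness theorems \cite{Y,KO}. Its proof is
Harish-Chandra's argument for radial parts, and it is short enough to give in full.

\begin{lemma}\label{lem:finite}
The space $Wh_{\chi,\tau}(\pi)$ is finite dimensional.
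\end{lemma}

\begin{proof}
After conjugating $\theta$, $K$ and $\fa_\circ$ by an element of $L$, we may assume
that $M_\chi\subset K$. Since $\cO_\chi$ is open, (b) and (c) show that the Lie
algebra of $M_\chi$ is all of $\fl\cap\fk$. Fix a regular element
$a\in\exp\fa_\circ$, and put
\[
\fh=(\fl\cap\fk)\oplus\n,\qquad\fk'=\Ad(a)\fk.
\]
Suppose that $X\in\g$ is Killing orthogonal to $\fh+\fk'$. Then $X\in\fl\oplus\n$,
and $\Ad(a)^{-1}X$ lies in $\fs\cap(\fl\oplus\n)=\fs\cap\fl$. Thus $X\in\fl$, and
orthogonality to $\fl\cap\fk$ gives $X\in\fs$. Applying $\theta$ to $\Ad(a)^{-1}X$,
we get $\Ad(a^2)X=X$. So $X\in\fa_\circ$.

Use the Killing form to view $S(\g_{\mathbb C})$ as the ring of polynomials on
$\g_{\mathbb C}$. Consider the ideal generated by $\fh$, by $\fk'$ and by the
homogeneous invariants of positive degree. Its zeros are nilpotent elements of
$(\fa_\circ)_{\mathbb C}$, so $0$ is its only zero. By the Nullstellensatz, for some
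$q$ it contains all homogeneous polynomials of degree greater than $q$. Every
homogeneous invariant is the symbol of an element of the center $\mathcal Z$ of
$U(\g)$. Hence
\[
U_r\subset\fh\,U_{r-1}+U_{r-1}\,\fk'+U_{r-1}\,\mathcal Z\qquad\text{for }r>q.
\]

Let $V_0\subset H^\infty$ be a nonzero finite dimensional subspace stable under
$aKa^{-1}$. It is stable under $\fk'$ and $\mathcal Z$, and every
$\lambda\in Wh_{\chi,\tau}(\pi)$ is $\fh$-equivariant. By induction on $r$, if
$\lambda$ vanishes on $U_qV_0$, then it vanishes on every $U_rV_0$. The union of
these spaces is dense, so $\lambda=0$. Thus $Wh_{\chi,\tau}(\pi)$ embeds in the
finite dimensional space $\Hom(U_qV_0,V_\tau)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:unitary})]
Since $\ev$ has dense image, the map
\[
\Hom_{M_\chi}(\pi_\chi,\tau)\longrightarrow Wh_{\chi,\tau}(\pi),\qquad
T\longmapsto T\circ\ev,
\]
is injective. By Lemma \ref{lem:finite}, the $\tau$-isotypic subspace $E(\tau)$ of
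$E$ is therefore finite dimensional. Let $p_\tau$ denote the $\tau$-isotypic
projection for $M_\chi$, acting on $H^\infty$ or on $E$. It commutes with $\ev$. So
$\ev(p_\tau H^\infty)$ is dense in $E(\tau)$, and hence equal to it.

Let $\lambda\in Wh_{\chi,\tau}(\pi)$. Applying Proposition \ref{prop:vanishing} to
the coordinates of $\lambda$, we can write $\lambda=T_0\circ\ev$ for a linear
$M_\chi$-equivariant map $T_0:\ev(H^\infty)\to V_\tau$. The map $T=T_0\circ p_\tau$
is defined on all of $E$, and it is continuous because $E(\tau)$ is finite
dimensional. Finally $T\circ\ev=\lambda\circ p_\tau=\lambda$, which proves
surjectivity.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main}(ii))]
The measure $\nu$ now gives positive mass to each point of $\hat M_\chi$. Taking the
fiber at $\bar\chi$ in Theorem \ref{thm:restriction}, we obtain
\[
(\pi_\chi)^*\cong\bigoplus_{\tau\in\hat M_\chi}W_{\chi,\tau}(\pi)\otimes\tau^*
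\]
for $\mu$-almost all $\pi$. For each such $\pi$ and every $\tau$, Theorem
\ref{thm:unitary} gives
\[
W_{\chi,\tau}(\pi)\cong\Hom_{M_\chi}(\tau^*,(\pi_\chi)^*)
\cong\Hom_{M_\chi}(\pi_\chi,\tau)\cong Wh_{\chi,\tau}(\pi),
\]
and this space is finite dimensional.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Y. Benoist and T. Kobayashi, \emph{Tempered reductive homogeneous
spaces}, J. Eur. Math. Soc. 17 (2015), 3015--3036.

\bibitem{D} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{DM} M. Duflo and C. C. Moore, \emph{On the regular representation of a
nonunimodular locally compact group}, J. Funct. Anal. 21 (1976), 209--243.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford
University Press, 1994.

\bibitem{F} G. B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press,
1995.

\bibitem{FOO} J. Frahm, G. \'Olafsson and B. {\O}rsted, \emph{The holomorphic
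discrete series contribution to the generalized Whittaker Plancherel formula},
arXiv:2203.14784.

\bibitem{GG} W. T. Gan and R. Gomez, \emph{A conjecture of Sakellaridis--Venkatesh
on the unitary spectrum of spherical varieties}, arXiv:1111.6694.

\bibitem{G} R. Gomez, \emph{The Bessel--Plancherel theorem and applications}, Ph.D.
thesis, University of California, San Diego, 2011, arXiv:1211.5879.

\bibitem{GW} R. Gomez and N. R. Wallach, \emph{Bessel models for general admissible
induced representations: the compact stabilizer case}, arXiv:1011.6621.

\bibitem{HT} R. Howe and E. C. Tan, \emph{Non-abelian harmonic analysis}, Springer,
1992.

\bibitem{KO} T. Kobayashi and T. Oshima, \emph{Finite multiplicity theorems for
induction and restriction}, Adv. Math. 248 (2013), 921--944.

\bibitem{K} B. Kostant, \emph{On Whittaker vectors and representation theory},
Invent. Math. 48 (1978), 101--184.

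\bibitem{LOY} G. Liu, Y. Oshima and J. Yu, \emph{Restriction of irreducible unitary
representations of $\mathrm{Spin}(N,1)$ to parabolic subgroups}, arXiv:2010.01026.

\bibitem{MO} K. Maeda and Y. Oshima, \emph{Square integrability of regular
representations on reductive homogeneous spaces}, arXiv:2601.02188.

\bibitem{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis
on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem{W} N. R. Wallach, \emph{Lie algebra cohomology and holomorphic continuation
of generalized Jacquet integrals}, Adv. Stud. Pure Math. 14 (1988), 123--151.

\bibitem{RRG} N. R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\bibitem{WZ} K. Wu and H. Zhang, \emph{Archimedean Bernstein--Zelevinsky theory and
homological branching laws}, arXiv:2509.08719.

\bibitem{Y} H. Yamashita, \emph{Finite multiplicity theorems for induced
representations of semisimple Lie groups I}, J. Math. Kyoto Univ. 28 (1988),
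173--211.

\end{thebibliography}

\end{document}
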